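# A short proof of Müller's non-solvability theorem for double characteristics, with the sharp rank bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Müller proved that a differential operator is not locally solvable if the Hessian of its principal symbol at a double characteristic is non-dissipative and satisfies certain nondegeneracy conditions. These include a lower bound on the rank, 17 in one case and 9 in the other. We give a short elementary proof, which uses Hörmander's classical bracket condition and otherwise only basic algebra and calculus. It lowers both bounds to 5, and the resulting theorem is false with 4 in place of 5.

## 1. The result

Let $L$ be a linear differential operator of order $k\ge1$ with smooth coefficients on an open set $\Omega\subset\mathbb R^n$, and let $p(x,\xi)$ be its principal symbol. We call $L$ *locally solvable at* $x_0$ if $x_0$ has an open neighbourhood $U$ such that $Lu=\varphi$ has a solution $u\in\mathcal D'(U)$ for every $\varphi\in C_0^\infty(U)$. On $\mathbb R^{2n}$ we use the symplectic form $\sigma=\sum d\xi_j\wedge dx_j$ and the Poisson bracket
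$$\{f,g\}=\sum_j\bigl(\partial_{\xi_j}f\,\partial_{x_j}g-\partial_{x_j}f\,\partial_{\xi_j}g\bigr).$$

For real quadratic forms $A,B$ on $V=\mathbb R^{2n}$, put
$$\mathcal P=\operatorname{span}_{\mathbb R}(A,B),\qquad Z=\{v\in V:A(v)=B(v)=0\},\qquad K=\ker A\cap\ker B.$$
Here $\ker$ denotes the kernel of the associated symmetric matrix. Let $\operatorname{maxrank}\mathcal P$ and $\operatorname{minrank}\mathcal P$ be the largest and smallest ranks of nonzero members of $\mathcal P$. Consider the following conditions.

* **(a)** The pair is *non-dissipative*: there is no $\theta\in\mathbb R$ with $\operatorname{Re}\bigl(e^{i\theta}(A+iB)\bigr)\ge0$.
* **(b)** The forms $A$, $B$ and $\{A,B\}$ are linearly independent.
* **(c)** $\operatorname{maxrank}\mathcal P\ge5$.
* **(d)** Either $\operatorname{minrank}\mathcal P\ge3$, or $K$ is a symplectic subspace ($K=0$ is allowed).

Condition (a) says that every nontrivial linear combination of $A$ and $B$ is *indefinite*, that is, takes both signs.

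**Theorem 1.** *Let $\zeta_0=(x_0,\xi_0)\in T^*\Omega\setminus0$ satisfy $dp(\zeta_0)=0$, and let $A+iB$ be the Hessian form of $p$ at $\zeta_0$. If* (a)–(d) *hold, then $L$ is not locally solvable at $x_0$.*

**Theorem 2.** *If real quadratic forms $A,B$ on $\mathbb R^{2n}$ satisfy* (a)–(d), *then $\{A,B\}(v)\ne0$ for some $v\in Z$.*

### Previous results

Müller [7, Theorems 1.2 and 1.5] proved these statements with (c) and (d) replaced by the stronger assumption that either

1. $\operatorname{minrank}\mathcal P\ge3$ and $\operatorname{maxrank}\mathcal P\ge17$, or
2. $\operatorname{minrank}\mathcal P=2$, $\operatorname{maxrank}\mathcal P\ge9$, and $K$ is trivial or symplectic.

He left open whether these rank bounds are optimal [7, Remarks 1.3(iii)]. Earlier, Müller and Peloso [8] had treated a special class of operators on the Heisenberg groups $\mathbb H_d$, $d\ge7$. I know of no proof of the general theorem other than that of [7].

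### What is new

The main contribution is the proof of Theorem 2, which replaces Sections 2 and 3 of [7]. It has three steps.

1. The quadrics $A=0$ and $B=0$ meet transversally at some point $e$. We obtain $e$ from a simple root of a polynomial of degree at most four. In [7], this statement (Theorem 2.9) rests on a trace normalization, the maximum principle and a study of families of ellipsoids.
2. If a quadratic form outside $\mathcal P$ vanishes on $Z$, then $\mathcal P$ contains a form of rank two. We project from $e$ and use the fact that a real cubic has a real root. This replaces the semialgebraic stratification of $Z$ and the analysis of pairs of tangent spaces in [7].
3. If $\mathcal P$ contains a form of rank two, the Leibniz rule for the bracket finishes the proof.

The bound 5 comes out of this argument with no additional work.

Some ingredients are borrowed. The deduction of Theorem 1 from Theorem 2 is Müller's, and Lemma 3 is a standard form of Finsler's lemma [3]. Both are proved below. Projection from a point of an intersection of two quadrics is a classical construction. The thresholds 3 and 5 also occur in a criterion of Colliot-Thélène, Sansuc and Swinnerton-Dyer for such an intersection to be geometrically integral ([2, Lemma 1.11]; see also [1, §2.2]). We do not use that criterion.

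## 2. Preliminaries

For a quadratic form $Q$, let $Q(x,y)$ be the symmetric bilinear form with $Q(x,x)=Q(x)$, and let $Q_x$ be the linear form $Q(x,\cdot)$. Thus $dQ(x)=2Q_x$, and $x\in\ker Q$ means $Q_x=0$. We use three elementary facts.

* **(F1)** Every zero of a semidefinite form lies in its kernel.
* **(F2)** A product of two linear forms has rank at most 2. Hence a quadratic form of rank at least 3 is an irreducible polynomial.
* **(F3)** A quadratic form that vanishes on a hyperplane $H$ is a product of two linear forms. Consequently, $\operatorname{rank}(Q|_H)\ge\operatorname{rank}Q-2$ for every $Q$.

For the last inequality, apply the preceding sentence to $Q-Q\circ\pi$, where $\pi$ is a linear projection onto $H$.

**Lemma 3 (Finsler).** *Let $A,B$ be real quadratic forms on a finite-dimensional space, with $A$ indefinite.*

1. *If $B\ge0$ at all zeros of $A$, then $B-tA\ge0$ for some $t\in\mathbb R$.*
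2. *If $B=0$ at all zeros of $A$, then $B=tA$ for some $t\in\mathbb R$.*

*Proof.* Let $A(x)=1$ and $A(y)=-1$. The polynomial $A(x+sy)=1+2sA(x,y)-s^2$ has real roots $r$ and $-1/r$. So $x+ry$ and $rx-y$ are zeros of $A$, and
$$(1+r^2)\bigl(B(x)+B(y)\bigr)=B(x+ry)+B(rx-y)\ge0 .$$
We can therefore choose $t$ with $-B(y)\le t\le B(x)$ for all such $x$ and $y$. Then $B-tA\ge0$ wherever $A$ equals $1$, $-1$ or $0$, hence everywhere by homogeneity. Under the hypothesis of part 2, all these inequalities are equalities. ∎

## 3. Proof of Theorem 2

A change of basis of $\mathcal P$ preserves $Z$ and $K$, and multiplies $\{A,B\}$ by a nonzero constant. It therefore affects neither the hypotheses nor the conclusion. So we assume throughout this section that (a) holds and that $\operatorname{rank}A\ge5$. By (F3),
$$\operatorname{rank}(A|_H)\ge3\quad\text{for every hyperplane }H\subset V.\tag{1}$$

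### Step 1. A transversal zero

**Lemma 4.** *There is a point $e\in Z$ such that $A_e$ and $B_e$ are linearly independent.*

*Proof.* By (a) and Lemma 3, applied to $B$ and to $-B$, there are zeros $x,y$ of $A$ with
$$B(x)>0>B(y).$$
We may assume $A_y\ne0$. Indeed, the indefinite form $A$ has a zero outside its kernel, and if $A_y=0$ we add a small multiple of that zero to $y$.

We construct a polynomial curve $\gamma$ with $A(\gamma(s))\equiv0$, and a simple real root $s_0$ of $B(\gamma(s))$ with $A_{\gamma(s_0)}\neq0$.

*If $A(x,y)=0$,* take $\gamma(s)=x+sy$. The quadratic $B(\gamma(s))$ has two simple real roots, and $A_x+sA_y$ is zero for at most one value of $s$.

*If $A(x,y)\ne0$,* then $A$ is nondegenerate on the plane spanned by $x$ and $y$. Since $\operatorname{rank}A>2$, there is a vector $z$ with $A(x,z)=A(y,z)=0$ and $A(z)\ne0$. Replace $y$ by a nonzero multiple so that $2A(x,y)=-A(z)$, and take
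$$\gamma(s)=x+sz+s^2y .$$
Then $A(\gamma(s))=0$ and $A(\gamma(s),y)=A(x,y)\ne0$ for all $s$. The quartic $B(\gamma(s))$ is positive at $0$ and negative for large $|s|$. It thus has a positive root and a negative root, each of odd multiplicity. As $3+3>4$, one of them is simple.

In both cases put $e=\gamma(s_0)\in Z$ and $w=\gamma'(s_0)$. Differentiating $A\circ\gamma$ and $B\circ\gamma$ at $s_0$ gives $A_e(w)=0$ and $B_e(w)\ne0$. Since $A_e\ne0$, the two linear forms are independent. ∎

Fix such a point $e$.

### Step 2. Projection from $e$

**Lemma 5.** *If a quadratic form $C\notin\mathcal P$ vanishes on $Z$, then $B-tA$ is a product of two real linear forms for some $t\in\mathbb R$.*

*Proof.* Put $a=A_e$ and $b=B_e$. By the Lagrange multiplier rule, $C_e$ is a linear combination of $a$ and $b$. Subtracting a member of $\mathcal P$ from $C$, we may assume $C_e=0$, while still $C\neq0$. For $x\in V$ and $\tau\in\mathbb R$ we then have
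$$A(x+\tau e)=A(x)+2\tau a(x),\qquad B(x+\tau e)=B(x)+2\tau b(x),\qquad C(x+\tau e)=C(x).$$
Consider the cubic form
$$F=aB-bA .$$
If $F(x)=0$ and $a(x)\ne0$, then $x+\tau e\in Z$ for $\tau=-A(x)/(2a(x))$, and so $C(x)=0$. Thus
$$aC\ \text{ vanishes at every real zero of }F.\tag{2}$$

We claim that $F$ vanishes on a hyperplane. If not, $F$ is a nonzero cubic form without a linear factor, hence irreducible over $\mathbb R$. It is then coprime to $aC$, whose irreducible factors have degree at most 2. Choose linear coordinates $(s,y)\in\mathbb R\times\mathbb R^{2n-1}$ in which the coefficient of $s^3$ in $F$ is nonzero. By Gauss's lemma, $F$ and $aC$ remain coprime in $\mathbb R(y)[s]$. Clearing denominators in Bézout's identity gives real polynomials $M,N,R$ with
$$MF+NaC=R(y),\qquad R\ne0 .$$
For every real $y$, however, the cubic $F(\cdot,y)$ has a real root, so $R(y)=0$ by (2). This contradiction proves the claim.

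So $aB=bA$ on some hyperplane $H$. By (1) and (F2), $A|_H$ is irreducible. Also $a|_H\ne0$: otherwise $b|_H=0$ as well, contrary to the independence of $a$ and $b$. By unique factorization, $A|_H$ divides $B|_H$. Hence $B-tA$ vanishes on $H$ for some $t\in\mathbb R$, and (F3) applies. ∎

### Step 3. A member of rank two

**Lemma 6.** *Suppose that $B=fg$ with real linear forms $f,g$, that $K$ is symplectic, and that $\{A,B\}$ vanishes on $Z$. Then $\{A,B\}$ is a multiple of $B$.*

*Proof.* Since $B$ is indefinite, $f$ and $g$ are linearly independent. The Leibniz rule gives
$$\{A,B\}=g\,\{A,f\}+f\,\{A,g\},\tag{3}$$
where $\{A,f\}$ and $\{A,g\}$ are linear forms.

As $B(e)=0$, we may assume $f(e)=0$. Then $B_e$ is a nonzero multiple of $f$, so $A_e$ does not vanish identically on $\ker f$. By (F1), $A$ is indefinite on $\ker f$.

By (3), the form $g\,\{A,f\}$ vanishes at all zeros of $A$ in $\ker f$. By Lemma 3, its restriction to $\ker f$ is a multiple of $A|_{\ker f}$, and by (1) and (F2) that multiple is zero. Since $g|_{\ker f}\neq0$, we obtain
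$$\{A,f\}=\lambda f\quad\text{for some }\lambda\in\mathbb R .$$
If $A$ is also indefinite on $G=\ker g$, the same argument gives $\{A,g\}=\mu g$. Then $\{A,B\}=(\lambda+\mu)B$, as required.

It remains to rule out that $A$ is semidefinite on $G$. Suppose it is. Define $u\ne0$ by $\sigma(u,\cdot)=f$, so that $\{h,f\}$ is the derivative of $h$ in the direction $u$, for any smooth $h$. Taking $h=f,A,B$ gives
$$f(u)=0,\qquad 2A_u=\lambda f,\qquad 2B_u=g(u)f .$$

*If $g(u)\ne0$,* the form $D=g(u)A-\lambda B$ has $u$ in its kernel and equals $g(u)A$ on $G$. Since $V=G\oplus\mathbb Ru$, the form $D$ is semidefinite. This contradicts (a).

*If $g(u)=0$,* then $B_u=0$, $u\in G$, and $2A(u)=\lambda f(u)=0$. By (F1), the linear form $2A_u=\lambda f$ vanishes on $G$, so $\lambda=0$. Hence $u\in K$. But $K\subset\ker B\subset\ker f$, so $\sigma(u,\cdot)$ vanishes on $K$. This contradicts the assumption that $K$ is symplectic. ∎

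### Conclusion

Assume (a)–(d), and suppose that $\{A,B\}$ vanishes on $Z$. By (b) and Lemma 5, after replacing $B$ by $B-tA$, we have $B=fg$. Thus $\operatorname{minrank}\mathcal P\le2$, and $K$ is symplectic by (d). Lemma 6 now contradicts (b). This proves Theorem 2. ∎

## 4. Proof of Theorem 1

We follow [7, §4] and use the following classical result.

**Hörmander's theorem** ([4]; [5, Theorem 6.1.1]). *If $p(x,\xi)=0$ and $\{\operatorname{Re}p,\operatorname{Im}p\}(x,\xi)\ne0$ for some $\xi\ne0$, then $L$ is not locally solvable at $x$.*

By Theorem 2, choose $v\in Z$ with $\{A,B\}(v)\ne0$. In particular, $dA(v)$ and $dB(v)$ are linearly independent.

Euler's identity and $dp(\zeta_0)=0$ give $p(\zeta_0)=0$. By Taylor's formula,
$$q_t(z)=2t^{-2}p(\zeta_0+tz)$$
extends to a smooth function of $(t,z)$ near $(0,v)$, with $q_0=A+iB$. The implicit function theorem gives a smooth curve $v(t)$ with $v(0)=v$ and $q_t(v(t))=0$.

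Put $\zeta_t=(x_t,\xi_t)=\zeta_0+tv(t)$. For small $t\ne0$ we have $\xi_t\neq0$ and $p(\zeta_t)=0$. Moreover,
$$4t^{-2}\{\operatorname{Re}p,\operatorname{Im}p\}(\zeta_t)=\{\operatorname{Re}q_t,\operatorname{Im}q_t\}(v(t))\longrightarrow\{A,B\}(v)\ne0\qquad(t\to0).$$
By Hörmander's theorem, $L$ is not locally solvable at $x_t$ for small $t\neq0$. The set of points at which $L$ is locally solvable is open, and $x_t\to x_0$. Hence $L$ is not locally solvable at $x_0$. ∎

## 5. Sharpness

**Proposition 7.** *Theorems 1 and 2 are both false if 5 is replaced by 4 in* (c).

*Proof.* On $\mathbb R^3$, with $D_j=-i\partial_{x_j}$, take
$$L=(x_1+ix_2)(D_1+iD_2),\qquad x_0=0,\qquad \xi_0=(0,0,1).$$
Then $p=(x_1+ix_2)(\xi_1+i\xi_2)$ and $dp(x_0,\xi_0)=0$. Up to a factor 2, the Hessian form is $A+iB$, where
$$A=x_1\xi_1-x_2\xi_2,\qquad B=x_1\xi_2+x_2\xi_1,\qquad \{A,B\}=2(x_1\xi_2-x_2\xi_1).$$
These three forms are independent. Every nonzero member of $\mathcal P$ is $\operatorname{Re}(cp)$ for some complex $c\ne0$, and has signature $(2,2)$. So (a), (b) and (d) hold, and $\operatorname{maxrank}\mathcal P=4$.

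On $Z$ we have $x_1=x_2=0$ or $\xi_1=\xi_2=0$, so $\{A,B\}$ vanishes there. Furthermore, $L$ is locally solvable. For $\varphi\in C_0^\infty(\mathbb R^3)$, the function $\varphi/(x_1+ix_2)$ is integrable and compactly supported. Its convolution $u$ with a fundamental solution of $D_1+iD_2$ satisfies $Lu=\varphi$. ∎

This pair of quadratic forms comes from Karadzhov and Müller [6]; see [7, Remarks 3.6(a)].

**Remarks.**

1. Condition (d) cannot be omitted from Theorem 2, however large the maximal rank is [7, Remarks 3.6(b)].
2. The introduction of [7] says that the conclusion may fail for maximal rank "4 or 6". It refers to examples on $\mathbb H_2$ and $\mathbb H_3$ from [6, 8], whose coefficient matrices have sizes 4 and 6. I have not re-examined the example on $\mathbb H_3$. By Theorem 1, any locally solvable example satisfying (a), (b) and (d) has maximal rank at most 4, whatever the size of its coefficient matrix.
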